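\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

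\title{$\alpha$-induced bi-unitary connections without\\
connectedness, finite depth or finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $Q$-system in a braided unitary fusion category gives, through
$\alpha$-induction, a bi-unitary connection for each pair of objects
$\la,\mu$. Their category and their flat parts have been determined under
generation hypotheses on $\mu$. We determine them for every pair $\la,\mu$,
and we allow infinitely many irreducible objects and discrete subfactors of
infinite index. We obtain exact conditions for a single connection to be flat
and for the connections to reproduce the $\alpha$-induced category. In the
modular case the latter is read off from the modular invariant. Bi-unitarity
in this generality rests on a sharp polynomial growth bound for unitarily
braided categories. This bound shows that every irreducible discrete subfactor
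over such a category is tracial, a braided version of the
H\o egh-Krohn--Landstad--St\o rmer theorem.
\end{abstract}

\section{Introduction}

Tensor categories describe the symmetries found in the Jones theory of
subfactors \cite{J}, in conformal field theory and in topological phases of
matter. Among their operator algebraic models, the bi-unitary connections of
Ocneanu \cite{O} are the most concrete, because they consist of finite unitary
matrices attached to graphs. They have direct sums, products and intertwiners
\cite{AH}, \cite{DGGJ}, and they occur as $4$-tensors in the study of
topological order \cite{BMWSHV}, \cite{K3}. A connection produces a subfactor,
whose higher relative commutants are the \textit{flat part} of the connection
when the graphs are finite and connected. Computing the flat part is hard in
general.

The procedure of \textit{$\alpha$-induction} uses a braiding to extend an
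endomorphism $\la$ of a factor $N$ to endomorphisms $\alpha^\pm_\la$ of a larger
factor $M$. It was introduced by Longo and Rehren \cite{LRe} and developed in
\cite{X}, \cite{BE1}, \cite{BEK}. Kawahigashi \cite{K1} defined connections
$W(\alpha_\la^\pm,\mu)$, denoted there by $W_4(\alpha_\la^\pm,\mu)$, for a finite
braided system $\Delta$ of endomorphisms and a subfactor of finite index.
Assuming that the powers of $\mu\bar\mu$ contain all of $\Delta$, he proved that
the category of these connections is equivalent to the $\alpha$-induced category
\cite[Theorem 3.6]{K1}. He also proved that locality of the $Q$-system implies
flatness \cite[Theorem 5.2]{K1}.

Under the same assumption on $\mu$, or a $\Z/n\Z$-graded variant of it, he later
showed in \cite{K2} that flatness for all $\la$ implies locality. He also
identified the flat parts with those for the local intermediate subfactor $M_+$
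of B\"ockenhauer and Evans \cite{BE2}. Liu, Ming, Wang and Wu \cite{LMWW} gave a
topological proof of the equivalence between flatness and commutativity, and
extended it to ribbon fusion categories over other fields.

Our aim is to remove both the hypothesis on $\mu$ and the finiteness hypotheses.
We let $\Delta$ be any unitarily braided system, $N\subset M$ any irreducible
discrete subfactor over $\Delta$, and $\la,\mu$ any objects. Let $\Delta_\mu$ be
the subsystem generated by $\mu\bar\mu$. Let $M_\mu$ be generated by $N$ and the
charged intertwiners with charges in $\Delta_\mu$. Let $P_\mu$ be generated by
$N$ and the charged intertwiners which commute, in the braided sense, with those
of $M_\mu$. Our main results, Theorems \ref{equiv}, \ref{tower} and \ref{flat},
give the following.

\begin{enumerate}
\item Over the connected component of the initial vertex, the intertwiners
between $\alpha$-induced connections are the intertwiners between the
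restrictions of the induced endomorphisms to $M_\mu$. The equivalence of
categories for $\alpha^+$ holds if and only if the horizontal graph is connected
and $P_\mu=M_+$.
\item The conclusion of Ocneanu's compactness theorem holds for these
connections even on infinite graphs. The relative commutants for
$W(\alpha^+_\la,\mu)$ are the algebras $(\cdots\la\bar\la\la)(N)'\cap P_\mu$.
\item The single connection $W(\alpha^+_\la,\mu)$ is flat if and only if
$M_\la\subset P_\mu$.
\end{enumerate}

For a finite nondegenerate system, Theorem \ref{modular} gives a formula for all
the intertwiner spaces. It turns the condition in 1 into the vanishing of certain
columns of the modular invariant. It also shows that the assumption on $\mu$ in
\cite{K1} is necessary if $\alpha^+$ and $\alpha^-$ are used together. For other
braidings our criteria are exact, but we do not obtain such a numerical form.

On an infinite graph the Perron-Frobenius theorem does not supply the weights
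needed for bi-unitarity. We prove that they always exist (Theorem \ref{trace}).
This says that the modular invariant operators of Izumi, Longo and Popa
\cite{ILP} on charged intertwiners are trivial. Bischoff, Del Vecchio and
Giorgetti \cite{BDG1} proved this for local subfactors, and we need no locality.
The proof rests on the bound
\[
\sum_{\si\prec\nu^n}d_\si^2\le\binom{n+d_\nu^2-1}{n},
\]
which holds in every unitarily braided category and is attained by the unitary
groups (Theorem \ref{growth}).

Several ideas are adapted from earlier work. The passage from polynomial growth
to a trace is the method of H\o egh-Krohn, Landstad and St\o rmer \cite{HLS} for
ergodic actions of compact groups. Our growth estimate is modelled on the
classical recursion for symmetrizers. Lifts of permutations to braids are also
used, for a different purpose, by Etingof and Penneys \cite{EP}. Lemma \ref{HS}
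is a module version of the Hewitt-Savage type argument behind the amenability
theorem of Longo and Roberts \cite[Section 5]{LRo}. Lemma \ref{fields} follows
the description of intertwiners in \cite{AH}.

\section{Preliminaries on braided tensor categories, discrete subfactors and
$\alpha$-induction}

All factors have separable preduals, and $N$ is of type III. A morphism is a
normal unital $*$-homomorphism. We put
$\Hom(a,b)=\{t\mid ta(x)=b(x)t\text{ for all }x\}$, and we write $a\prec b$ if
this space contains an isometry.

\begin{assumption}\label{assum1}
The set $\Delta$ consists of finitely or infinitely many inequivalent
irreducible endomorphisms of $N$ of finite dimension, and contains $\id$. The
class $\Sigma(\Delta)$ of their finite direct sums is closed under products and
conjugates. It has a unitary braiding, that is, natural unitaries
$\e(\la,\nu)\in\Hom(\la\nu,\nu\la)$ with
\begin{equation}\label{BFE}
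\e(\la,\si\nu)=\si(\e(\la,\nu))\e(\la,\si),\qquad
\e(\la\si,\nu)=\e(\la,\nu)\la(\e(\si,\nu)).
\end{equation}
\end{assumption}

We put $\e^+=\e$ and $\e^-(\la,\nu)=\e(\nu,\la)^*$. For $\nu\in\Sigma(\Delta)$ we
take standard solutions $r_\nu\in\Hom(\id,\bar\nu\nu)$ and
$\bar r_\nu\in\Hom(\id,\nu\bar\nu)$ of the conjugate equations, so that
\[
\bar r_\nu^*\nu(r_\nu)=r_\nu^*\bar\nu(\bar r_\nu)=1,\qquad
r_\nu^*r_\nu=\bar r_\nu^*\bar r_\nu=d_\nu.
\]
We use the following facts from \cite{LRo}. Products of standard solutions are
standard. The formula $\Tr_\nu(T)=\bar r_\nu^*T\bar r_\nu=r_\nu^*\bar\nu(T)r_\nu$
defines a faithful trace on the category. For morphisms $b_1,b_2$ from $N$ to a
factor, the partial trace
\[
R_\nu:\Hom(b_1\nu,b_2\nu)\to\Hom(b_1,b_2),\qquad
R_\nu(x)=b_2(\bar r_\nu^*)\,x\,b_1(\bar r_\nu),
\]
does not depend on the standard solution. It satisfies
$R_{\si\nu}=R_\si R_\nu$ and
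\begin{equation}\label{cyclic}
R_\nu(b_2(T)x)=R_{\nu'}(xb_1(T)),\qquad
T\in\Hom(\nu',\nu),\ x\in\Hom(b_1\nu,b_2\nu').
\end{equation}
The twist $R_\nu(\e(\nu,\nu))\in\End(\nu)$ is unitary.

\begin{lemma}\label{unlink}
For $x\in\Hom(b_1\si,b_2\si)$ and $\nu\in\Sigma(\Delta)$, we have
\[
R_\si\bigl(b_2(\e(\si,\nu))\,x\,b_1(\e(\si,\nu))^*\bigr)=R_\si(x),
\]
where the partial trace on the left is taken on $\Hom(b_1\nu\si,b_2\nu\si)$.
\end{lemma}

\begin{proof}
Naturality and (\ref{BFE}) give
\begin{equation}\label{rotate}
\e(\si,\nu)^*\nu(\bar r_\si)=\si(\e(\bar\si,\nu))\bar r_\si.
\end{equation}
So the left hand side is
$b_2(\bar r_\si^*)\,b_2\si(u^*)\,x\,b_1\si(u)\,b_1(\bar r_\si)$ with
$u=\e(\bar\si,\nu)$. Since $xb_1\si(u)=b_2\si(u)x$, the unitary $u$ cancels.
\end{proof}

For an inclusion map $\iota:N\to M$, the space of \textit{charged intertwiners}
of charge $\nu$ is $H_\nu=\Hom(\iota,\iota\nu)$.

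\begin{assumption}\label{assum2}
We have $N'\cap M=\C$, there is a faithful normal conditional expectation
$E:M\to N$, and $M$ is generated by $N$ and the spaces $H_\nu$, $\nu\in\Delta$.
\end{assumption}

In other words, $N\subset M$ is irreducible and discrete in the sense of
\cite{ILP}, and its dual canonical endomorphism $\theta$ is a possibly infinite
direct sum of elements of $\Delta$. These two Assumptions are in force throughout
the paper. The factor $M$ is of type III, and $\dim H_\nu\le d_\nu^2$ for
$\nu\in\Delta$ by \cite{ILP}.

For $\psi,\psi'\in H_\nu$, the product $\psi^*\psi'$ is a scalar. We have
$H_\si H_\nu\subset H_{\si\nu}$ and $\Hom(\si,\nu)H_\si\subset H_\nu$. The
element $\bar\psi=\psi^*\bar r_\nu$ lies in $H_{\bar\nu}$ and satisfies
$\psi^*=r_\nu^*\bar\psi$. Hence the span $M^0$ of the spaces $NH_\nu$ is a weakly
dense $*$-subalgebra of $M$. For $\psi\in H_\nu$ and $\psi'\in H_{\nu'}$ we have
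$E(\psi\psi'^*)\in\Hom(\nu',\nu)$. This defines an inner product on
$\bigoplus_{\nu\in\Delta}H_\nu$, and an orthonormal basis of it is a basis of
$M^0$ as a left $N$-module. We also use the Frobenius reciprocity bijection
\begin{equation}\label{Frob}
\Hom(\iota\si,\iota\nu)\ni x\longmapsto x\bar r_\si\in H_{\nu\bar\si},
\end{equation}
whose inverse is $\psi\mapsto\nu(r_\si^*)\psi$.

Let $\M$ be the class of morphisms $c$ with $c\prec\iota\nu$ for some
$\nu\in\Sigma(\Delta)$. Each is a finite direct sum of irreducible ones. We fix
a set $\Phi\ni\iota$ of representatives of the irreducible ones.

The next lemma extends $\alpha$-induction to this setting. See \cite{BDG2} for
$\alpha$-induction for discrete subfactors.

\begin{lemma}\label{alpha}
For $\la\in\Sigma(\Delta)$ there is a unique endomorphism $\alpha^\pm_\la$ of $M$
with
\[
\alpha_\la^\pm(n\psi)=\la(n)\e^\pm(\la,\nu)^*\psi,\qquad
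n\in N,\ \psi\in H_\nu,\ \nu\in\Sigma(\Delta).
\]
We have $E\alpha_\la^\pm=\la E$, $\alpha^\pm_{\la\si}=\alpha^\pm_\la\alpha^\pm_\si$
and $\Hom(\la,\si)\subset\Hom(\alpha_\la^\pm,\alpha_\si^\pm)$.
\end{lemma}

\begin{proof}
We omit the sign. The formula for $\nu\in\Delta$ defines a linear map $\alpha$ on
$M^0$, and by naturality it then holds for all $\nu$. The first identity in
(\ref{BFE}) shows that $\alpha$ is multiplicative. It also gives
$\la(r_\nu^*)\e(\la,\bar\nu)^*=r_\nu^*\bar\nu(\e(\la,\nu))$, so
\[
\alpha(\psi^*)=\la(r_\nu^*)\e(\la,\bar\nu)^*\psi^*\bar r_\nu
=\psi^*\nu\bigl(r_\nu^*\bar\nu(\e(\la,\nu))\bigr)\bar r_\nu
=\psi^*\e(\la,\nu)=\alpha(\psi)^*.
\]
As $E(H_\nu)=0$ for $\id\ne\nu\in\Delta$, we have $E\alpha=\la E$ on $M^0$. For a
faithful normal state $\varphi$ of $N$, this gives
$(\varphi E)\alpha=\varphi\la E$ on $M^0$. Both $\varphi E$ and $\varphi\la E$ are
faithful normal states of $M$. The resulting unitary between the GNS spaces
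therefore extends $\alpha$ to an isomorphism of $M$ onto $\alpha(M^0)''$. The
last two assertions follow on $M^0$ from (\ref{BFE}) and naturality.
\end{proof}

Let $\A^+=\{\alpha^+_\la\mid\la\in\Sigma(\Delta)\}$, and let $\A$ consist of all
finite products of endomorphisms $\alpha^+_\la$ and $\alpha^-_{\la'}$. For
$\be\in\A$ with $\la=\be|_N$, we have $\be\iota=\iota\la$ and $E\be=\la E$, and we
put $d_\be=d_\la$. The reversed product of the conjugates is a conjugate
$\bar\be\in\A$, with standard solutions $r_\la,\bar r_\la\in N$ solving the
conjugate equations. The left partial trace is
\[
L_\be:\End(\be c)\to\End(c),\qquad L_\be(x)=r_\la^*\bar\be(x)r_\la.
\]

\begin{remark}
For finite $\Delta$, we are in the setting of \cite{K1}. There, irreducibility of
$N\subset M$ and the use of $\iota$ as the initial vertex are no restriction.
Indeed, any irreducible $M$-$N$ morphism $a$ gives a subfactor $a(N)\subset M$
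with the same $M$-$N$ morphisms. Its $\alpha$-induction differs from the original
one by the unitaries $\mathcal{E}^\pm(\la,a)$ of \cite[Section 3]{BEK}.
\end{remark}

\section{Polynomial growth and existence of Perron-Frobenius weights}

We first bound the dimensions occurring in tensor powers. The proof works in any
rigid $C^*$-tensor category with irreducible unit and unitary braiding.

\begin{theorem}\label{growth}
For $\nu\in\Sigma(\Delta)$, $D=d_\nu^2$ and $n\ge1$, we have
\[
\sum_{\si\in\Delta,\ \si\prec\nu^n}d_\si^2\ \le\ \binom{n+D-1}{n}
=\prod_{j=0}^{n-1}\frac{D+j}{j+1}.
\]
\end{theorem}

\begin{proof}
Put $C_n=\End(\nu^n)\otimes\overline{\End(\nu^n)}$, where the bar denotes the
complex conjugate algebra. Give it the trace
$\tau_n(x\otimes\bar y)=\Tr(x)\overline{\Tr(y)}$. We have $C_n\subset C_{n+1}$.
Put $\e_i=\nu^{i-1}(\e(\nu,\nu))$. The unitaries
$g_i=\e_i\otimes\bar\e_i\in C_{i+1}$ satisfy the braid relations. Since the twist
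is unitary, there is a unitary $h_n\in C_n$ with
\begin{equation}\label{Markov}
\tau_{n+1}(x)=D\tau_n(x),\qquad \tau_{n+1}(xg_n)=\tau_n(xh_n),\qquad x\in C_n.
\end{equation}
Let $p_n$ be the largest projection in $C_n$ with $g_ip_n=p_n$ for all $i<n$.

With $V_\si=\Hom(\si,\nu^n)$, we have
$C_n=\bigoplus_{\si,\si'}B(V_\si\otimes\bar V_{\si'})$, and a minimal projection
in the summand $(\si,\si')$ has trace $d_\si d_{\si'}$. If $(e_j)$ is an
orthonormal basis of $V_\si$, then every $g_i$, $i<n$, fixes
$\sum_je_j\otimes\bar e_j$. Therefore
\[
\sum_{\si\prec\nu^n}d_\si^2\le\tau_n(p_n).
\]

We now estimate $\tau_{n+1}(p_{n+1})$. Put $u_j=g_jg_{j+1}\cdots g_n$ for
$1\le j\le n$ and $u_{n+1}=1$. We claim that
\begin{equation}\label{Gram}
p_nu_j^*u_ip_n=p_ng_np_n,\qquad 1\le i<j\le n+1.
\end{equation}
We have $u_i=g_i\cdots g_{j-2}\,g_{j-1}u_j$. The elements $g_i,\dots,g_{j-2}$
commute with $u_j$ and are absorbed by $p_n$. So the left hand side of
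(\ref{Gram}) equals $p_nu_j^*g_{j-1}u_jp_n$. For $j=n+1$ this is $p_ng_np_n$. For
$j\le n$, the relation $g_j^*g_{j-1}g_j=g_{j-1}g_jg_{j-1}^*$ gives
\[
u_j^*g_{j-1}u_j=g_{j-1}\,(u_{j+1}^*g_ju_{j+1})\,g_{j-1}^*.
\]
Since $p_n$ absorbs $g_{j-1}$, descending induction on $j$ proves (\ref{Gram}).

Put $y=\sum_{j=1}^{n+1}u_jp_n$. Then $p_{n+1}y=(n+1)p_{n+1}$, so
\[
(n+1)^2p_{n+1}\le y^*y=(n+1)p_n+\frac{n(n+1)}{2}\,p_n(g_n+g_n^*)p_n.
\]
Apply $\tau_{n+1}$, and use (\ref{Markov}) and $|\tau_n(p_nh_n)|\le\tau_n(p_n)$.
We obtain
\[
(n+1)\,\tau_{n+1}(p_{n+1})\le(D+n)\,\tau_n(p_n).
\]
Since $\tau_1(p_1)=D$, the theorem follows.
\end{proof}

For the defining representation of $U(d)$, equality holds for every $n$ by the
Cauchy identity. Unitarity of the braiding is essential, as the representation
category of $SU_q(2)$, $0<q<1$, shows.

For $x\in\End(\iota\nu)$, the element $\bar r_\nu^*x\bar r_\nu$ is a scalar, so it
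equals its image under $E$. We define a faithful positive functional by
\[
\Tr_{\iota\nu}(x)=\bar r_\nu^*x\bar r_\nu=\Tr_\nu(E(x)).
\]

\begin{theorem}\label{trace}
These functionals extend to faithful positive functionals $\Tr_c$ on $\End(c)$,
$c\in\M$, with the following properties.
\begin{enumerate}
\item $\Tr_c(yx)=\Tr_{c'}(xy)$ for $x\in\Hom(c,c')$ and $y\in\Hom(c',c)$.
\item $\Tr_{c\nu}=\Tr_c\circ R_\nu$ for $\nu\in\Sigma(\Delta)$, and
$\Tr_{\be c}=\Tr_c\circ L_\be$ for $\be\in\A$.
\end{enumerate}
In particular, $d_c=\Tr_c(1)$ is additive in $c$, and
$d_{\be c\nu}=d_\be d_cd_\nu$.
\end{theorem}

\begin{proof}
For $\psi\in H_\nu$, put
$q(\psi)=\bar\psi^*\bar\psi=\Tr_\nu(E(\psi\psi^*))$. Since
$\psi\psi^*\le\|\psi\|^2$, we have $q(\psi)\le d_\nu\|\psi\|^2$. We first show
that $q(\psi)=\|\psi\|^2$.

Let $\|\psi\|=1$, so that $\psi$ is an isometry. The standard solution
$\bar r_{\nu\nu'}=\nu(\bar r_{\nu'})\bar r_\nu$ gives
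$\overline{\psi\psi'}=\overline{\psi'}\,\bar\psi$ for $\psi'\in H_{\nu'}$. Hence
$q(\psi^n)=q(\psi)^n$. Decompose $\nu^n$ with isometries
$w_i\in\Hom(\si_i,\nu^n)$, $\si_i\in\Delta$, and put
$\phi_i=w_i^*\psi^n\in H_{\si_i}$. Then $\sum_i\|\phi_i\|^2=1$ and
\[
q(\psi)^n=\sum_i\Tr_{\si_i}\bigl(w_i^*E(\psi^n\psi^{*n})w_i\bigr)
=\sum_iq(\phi_i)\le\max_id_{\si_i}.
\]
By Theorem \ref{growth}, the right hand side is bounded by a polynomial in $n$.
So $q(\psi)\le1$, and $\|\bar\psi\|\le\|\psi\|$ for all $\psi$. Applying this to
$\bar\psi$, for which $\bar\psi^*r_\nu=\psi$, gives the reverse inequality.

Next let $x\in\Hom(\iota\si,\iota\nu)$ and $\psi=x\bar r_\si\in H_{\nu\bar\si}$.
Then $\|\psi\|^2=\Tr_{\iota\si}(x^*x)$. Since $\nu(r_\si^*)\psi=x$, we also have
\[
q(\psi)=\bar r_\nu^*\nu(r_\si^*)\psi\psi^*\nu(r_\si)\bar r_\nu
=\Tr_{\iota\nu}(xx^*).
\]
Polarization gives 1 for morphisms of the form $\iota\nu$. For general $c$, choose
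an isometry $w\in\Hom(c,\iota\nu)$ and put $\Tr_c(x)=\Tr_{\iota\nu}(wxw^*)$. By
the case just proved, this is independent of the choices and satisfies 1.

We have $R_\nu(wxw^*)=wR_\nu(x)w^*$ and
$L_\be(\be(w)x\be(w^*))=wL_\be(x)w^*$, so it is enough to prove 2 for
$c=\iota\si$. The first identity is then $R_{\si\nu}=R_\si R_\nu$. With
$\la=\be|_N$, the second is
\[
\Tr_\si(E(L_\be(x)))=\Tr_\si\bigl(r_\la^*\bar\la(E(x))r_\la\bigr)
=\Tr_{\la\si}(E(x)).\qedhere
\]
\end{proof}

\section{$\alpha$-induced connections and their intertwiners}

We fix an arbitrary $\mu\in\Sigma(\Delta)$. We write $\rho=\mu\bar\mu$, and
$\mu^{(l)}=\mu\bar\mu\mu\cdots$ for the alternating product of $l$ factors. The
following is \cite[Definition 3.5]{K1} in our setting.

\begin{definition}
Let $\be\in\A$. Each of the four vertex sets is a copy of $\Phi$. The horizontal
edges from $a$ to $a'$ are the co-isometries in a fixed orthonormal basis of
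$\Hom(a\mu,a')$. The vertical edges from $a$ to $a'$ are those in a fixed
orthonormal basis of $\Hom(\be a,a')$. The connection $W(\be,\mu)$ assigns to the
cell in Fig.~\ref{cell} the number
\[
T_4T_3\be(T_1^*)T_2^*\in\End(a_4)=\C.
\]
\end{definition}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=2.2]
\node (A) at (0,1) {$a_1$};
\node (B) at (1.3,1) {$a_2$};
\node (C) at (0,0) {$a_3$};
\node (D) at (1.3,0) {$a_4$};
\draw[->] (A)--node[above]{$T_1$}(B);
\draw[->] (B)--node[right]{$T_2$}(D);
\draw[->] (A)--node[left]{$T_3$}(C);
\draw[->] (C)--node[below]{$T_4$}(D);
\node at (0.65,0.5) {$W(\be,\mu)$};
\end{tikzpicture}
\caption{A cell for $W(\be,\mu)$}
\label{cell}
\end{center}
\end{figure}

The graphs are locally finite, but they may be infinite and disconnected. We
write $\G$ for the bipartite horizontal graph. Its left vertices are called even
and its right vertices odd.

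\begin{proposition}\label{biunitary}
The connection $W(\be,\mu)$ is bi-unitary for the weights $d_a$. That is, these
weights are an eigenvector of the horizontal and vertical graphs with eigenvalues
$d_\mu$ and $d_\be$, the connection is unitary, and so are its horizontal and
vertical reflections, whose values are
\[
\sqrt{\frac{d_{a_1}d_{a_4}}{d_{a_2}d_{a_3}}}\ \bar w
\]
for a cell with value $w$. These reflections are $W(\be,\bar\mu)$ and
$W(\bar\be,\mu)$.
\end{proposition}

\begin{proof}
The eigenvalue equations follow from Theorem \ref{trace} and Frobenius
reciprocity. For fixed $a_1,a_4$, the elements $T_4T_3$ and $T_2\be(T_1)$ form two
orthonormal bases of $\Hom(\be a_1\mu,a_4)$. This gives unitarity.

For $T\in\Hom(a\mu,a')$, put
$\tilde T=(d_a/d_{a'})^{1/2}a(\bar r_\mu^*)T^*\in\Hom(a'\bar\mu,a)$. Theorem
\ref{trace} gives $\tilde T\tilde S^*=\Tr_{a\mu}(T^*S)/d_{a'}=ST^*$, so we may use
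the $\tilde T$ as edges for $\bar\mu$. Write $d_i=d_{a_i}$. The value of
$W(\be,\bar\mu)$ on the reflected cell is
\[
\tilde T_4T_2\be(\tilde T_1^*)T_3^*
=\sqrt{\frac{d_1d_3}{d_2d_4}}\,R_\mu\bigl(T_4^*T_2\be(T_1)T_3^*\bigr)
=\sqrt{\frac{d_1d_3}{d_2d_4}}\,\frac{d_4}{d_3}\,\bar w,
\]
again by Theorem \ref{trace}. Similarly, with $\la=\be|_N$, the elements
$\hat T=(d_a/d_{a'})^{1/2}r_\la^*\bar\be(T^*)$, $T\in\Hom(\be a,a')$, serve as
edges for $\bar\be$, and
\[
T_1\hat T_3\bar\be(T_4^*)\hat T_2^*
=\sqrt{\frac{d_1d_2}{d_3d_4}}\,L_\be\bigl(\be(T_1)T_3^*T_4^*T_2\bigr)
=\sqrt{\frac{d_1d_2}{d_3d_4}}\,\frac{d_4}{d_2}\,\bar w.\qedhere
\]
\end{proof}

Placing $W(\be',\mu)$ below $W(\be,\mu)$ gives $W(\be'\be,\mu)$, with vertical
edges $T'\be'(T)$. As in \cite[Section 3]{AH}, an intertwiner between two
connections consists of linear maps between their left vertical edge spaces and
between their right vertical edge spaces which intertwine the two unitary
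matrices. For $W(\be_1,\mu)$ and $W(\be_2,\mu)$, such maps are compositions with
elements $t_a\in\Hom(\be_1a,\be_2a)$ for even $a$ and
$t'_{a'}\in\Hom(\be_1a',\be_2a')$ for odd $a'$. They intertwine the connections
when the two induced maps $\Hom(\be_2a_1\mu,a_4)\to\Hom(\be_1a_1\mu,a_4)$ agree.
So an \textit{intertwiner} is a bounded family $(t_a,t'_{a'})$ with
\begin{equation}\label{int}
\be_2(T)t_a=t'_{a'}\be_1(T),\qquad T\in\Hom(a\mu,a').
\end{equation}

This is a separate condition on each connected component of $\G$. For $b\in\M$,
let $\G_b$ be the union of the components containing the irreducible summands of
$b$ as even vertices. Its even and odd vertices are the summands of the
$b\mu^{(l)}$ with $l$ even and odd, respectively. Put
\[
F_b(\be_1,\be_2)=\Bigl\{t\in\Hom(\be_1b,\be_2b)\Bigm|
t\be_1(x)=\be_2(x)t\text{ for }x\in\bigcup_n\End(b\rho^n)\Bigr\}.
\]

\begin{lemma}\label{fields}
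The intertwiners from $W(\be_1,\mu)$ to $W(\be_2,\mu)$ over $\G_b$ are in linear
bijection with $F_b(\be_1,\be_2)$.
\end{lemma}

\begin{proof}
Take an intertwiner. If $c$ is decomposed by isometries $w_i\in\Hom(a_i,c)$, put
$t_c=\sum_i\be_2(w_i)t_{a_i}\be_1(w_i^*)$, and define $t'_c$ in the same way.
These families are \textit{natural}, which means
\begin{equation}\label{natural}
t_{c'}\be_1(x)=\be_2(x)t_c,\qquad x\in\Hom(c,c'),
\end{equation}
and likewise for $t'$. Condition (\ref{int}) says $t'_{c\mu}=t_c$.

We claim that also $t_{c\bar\mu}=t'_c$. Put
$y=t_{c\bar\mu}-t'_c\in\Hom(\be_1c\bar\mu,\be_2c\bar\mu)$. Since
$t_{c\bar\mu}=t'_{c\bar\mu\mu}$, naturality of $t'$ for $c(r_\mu)$ gives
$y\be_1c(r_\mu)=0$. Hence
\[
y=y\,\be_1c\bigl(\bar\mu(\bar r_\mu^*)r_\mu\bigr)
=\be_2c\bar\mu(\bar r_\mu^*)\,y\,\be_1c(r_\mu)=0.
\]
It follows that $t_{b\rho^n}=t'_{b\rho^n\mu}=t_b$ for all $n$. By naturality,
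$t_b$ lies in $F_b(\be_1,\be_2)$ and determines the intertwiner.

Conversely, let $t\in F_b(\be_1,\be_2)$. If $l$ and $l'$ have the same parity,
then $\Hom(b\mu^{(l)},b\mu^{(l')})\subset b(N)\End(b\rho^n)b(N)$ for large $n$. So
$t\be_1(x)=\be_2(x)t$ for all $x$ in this space. For an isometry
$w\in\Hom(a,b\mu^{(l)})$, define $t_a$ if $l$ is even, and $t'_a$ if $l$ is odd,
to be $\be_2(w^*)t\be_1(w)$. Taking $x=w'w^*$ for a second such isometry $w'$
shows that this is well defined. Taking $x=w'Tw^*$ gives (\ref{int}). The family
is bounded by $\|t\|$, and $t_b=t$.
\end{proof}

We now introduce the objects which replace the connectedness assumption.

\begin{definition}
Let $\Delta_\mu=\{\nu\in\Delta\mid\nu\prec\rho^n\text{ for some }n\}$. Let
$M_\mu$ be the von Neumann algebra generated by $N$ and the $H_\nu$,
$\nu\in\Delta_\mu$. For $\be_1,\be_2\in\A$, put
\[
\Hom_\mu(\be_1,\be_2)=\{t\in M\mid t\be_1(x)=\be_2(x)t\text{ for all }x\in M_\mu\}.
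\]
\end{definition}

The condition $\Delta_\mu=\Delta$ is \cite[Assumption 2.2]{K1}. By (\ref{Frob}),
$M_\mu$ is also generated by $N$ and the algebras $\End(\iota\rho^n)$. By Lemma
\ref{alpha}, we have $\be(M_\mu)\subset M_\mu$ for $\be\in\A$.

\begin{theorem}\label{equiv}
Under Assumptions \ref{assum1} and \ref{assum2}, the following hold for every
$\mu\in\Sigma(\Delta)$.
\begin{enumerate}
\item The space of intertwiners from $W(\be_1,\mu)$ to $W(\be_2,\mu)$ over
$\G_\iota$ is $\Hom_\mu(\be_1,\be_2)$.
\item Sending $\be$ to $W(\be,\mu)$, and $t\in\Hom(\be_1,\be_2)$ to the constant
family $t$, defines a faithful tensor $*$-functor $\mathcal{W}_\mu$ on $\A$. It
is full on $\A$ (respectively, on $\A^+$) if and only if $\G$ is connected and
$\Hom_\mu(\be_1,\be_2)=\Hom(\be_1,\be_2)$ for all $\be_1,\be_2$ in $\A$
(respectively, in $\A^+$).
\item If $\Delta_\mu=\Delta$, then $\mathcal{W}_\mu$ is full on $\A$.
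\end{enumerate}
When $\mathcal{W}_\mu$ is full, it extends to an equivalence between the tensor
categories generated by the induced endomorphisms and by the induced connections.
\end{theorem}

\begin{proof}
We have $F_\iota(\be_1,\be_2)=\Hom_\mu(\be_1,\be_2)$, so 1 follows from Lemma
\ref{fields}.

A constant family satisfies (\ref{int}), and its extension to reducible morphisms
is the same constant. Compositions and adjoints of intertwiners of connections
are taken vertexwise. The tensor product of intertwiners $s$, from
$W(\be_1',\mu)$ to $W(\be_2',\mu)$, and $t$, from $W(\be_1,\mu)$ to
$W(\be_2,\mu)$, has components $s_{\be_2a}\be_1'(t_a)$. For constant families
this is the tensor product $s\be_1'(t)$ of intertwiners of endomorphisms. So
$\mathcal{W}_\mu$ is a faithful tensor $*$-functor. If $\G$ is disconnected, the
indicator function of a component is a non-scalar self-intertwiner of
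$W(\id,\mu)$, and $\mathcal{W}_\mu$ is not full. If $\G$ is connected, we apply 1.
This proves 2.

If $\Delta_\mu=\Delta$, then $M_\mu=M$ and every $a\in\Phi$ is contained in some
$\iota\rho^n$, so 3 follows from 2. Finally, a fully faithful tensor $*$-functor
remains so after we add direct sums and subobjects.
\end{proof}

\section{Higher relative commutants and flatness of $W(\alpha_\la^+,\mu)$}

For $\be\in\A$ and $\la=\be|_N$, write $\be^{(k)}=\cdots\be\bar\be\be$ and
$\la^{(k)}=\cdots\la\bar\la\la$ for the alternating products of $k$ factors. By
Proposition \ref{biunitary}, the string algebras \cite[Section 11.3]{EK2} of
$W(\be,\mu)$ with initial vertex $\iota$ are
\[
A_{k,l}=\End(\be^{(k)}\iota\mu^{(l)}).
\]
Indeed, paths from $\iota$ to $a$ form an orthonormal basis of
$\Hom(\be^{(k)}\iota\mu^{(l)},a)$, and the connection gives the changes of basis.
The embedding of $A_{k,l}$ into $A_{k,l+1}$ is the inclusion in $M$, and the
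embedding into $A_{k+1,l}$ is given by $\be$ or $\bar\be$. By Theorem
\ref{trace}, these embeddings preserve the normalized traces $\tr=\Tr_c/d_c$. Let
$A_{k,\infty}$ be the GNS completion of $\bigcup_lA_{k,l}$.

The \textit{flat part} of the connection is the sequence
$A_{0,\infty}'\cap A_{k,0}$. The connection is \textit{flat} if this is all of
$A_{k,0}$ for every $k$; see \cite[Theorem 11.17]{EK2}. Ocneanu's compactness
argument needs a finite connected graph. We use the braiding in its place.

\begin{lemma}\label{HS}
Let $b\in\M$, and let $B$ be the GNS completion of $\bigcup_n\End(b\rho^n)$. If
$x\in B$ commutes with $b(\End(\rho^n))$ for all $n$, then $x\in\End(b)$.
\end{lemma}

\begin{proof}
Let $E_n$ be the trace preserving expectation from $B$ onto $\End(b\rho^n)$. By
Theorem \ref{trace}, it equals $d_\rho^{-m}R_{\rho^m}$ on $\End(b\rho^{n+m})$. Put
$x_n=E_n(x)$ and $u=b(\e(\rho^n,\rho^n))$. Lemma \ref{unlink} gives
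$E_n(ux_nu^*)=E_0(x_n)=E_0(x)$. Since $uxu^*=x$, we obtain
\[
\|x_n-E_0(x)\|_2=\|E_n(u(x-x_n)u^*)\|_2\le\|x-x_n\|_2\longrightarrow0.
\]
Hence $x=E_0(x)$.
\end{proof}

\begin{theorem}\label{tower}
Let $\be\in\A$ and $\la=\be|_N$.
\begin{enumerate}
\item For $j\le k$, write $\be^{(k)}=\be'\be^{(j)}$ with $\be'$ the product of
the remaining factors. Then
$A_{j,\infty}'\cap A_{k,\infty}=F_{\be^{(j)}\iota}(\be',\be')$. In particular,
\[
A_{0,\infty}'\cap A_{k,\infty}=A_{0,\infty}'\cap A_{k,0}=\be^{(k)}(M_\mu)'\cap M.
\]
\item Suppose that $d_\mu>1$, and that $\G$ is connected or
$\Delta_\la\subset\Delta_\mu$. Then $A_{0,\infty}\subset A_{1,\infty}$ is a
hyperfinite type II$_1$ subfactor of index $d_\la^2$, and $(A_{k,\infty})_k$ is
its Jones tower.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $b=\be^{(k)}\iota$. The image of $A_{j,\infty}$ in $A_{k,\infty}$ contains
$b(\End(\rho^n))$ for all $n$. By Lemma \ref{HS}, its relative commutant lies in
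$A_{k,0}$. It therefore consists of the elements of $A_{k,0}$ commuting with
$\be'(A_{j,l})$ for all $l$. This proves 1.

For 2, we first note that the irreducible summands of $b=\iota\la^{(k)}$ lie in
one component of $\G$. This is clear if $\G$ is connected. In the other case, two
summands $a,a'$ satisfy $a'\prec a\overline{\la^{(k)}}\la^{(k)}$ by Frobenius
reciprocity. The braiding gives
$\overline{\la^{(k)}}\la^{(k)}\cong(\la\bar\la)^k$, whose summands lie in
$\Delta_\mu$. So $a'\prec a\rho^n$ for some $n$.

A central projection $z$ of $A_{k,\infty}$ lies in $\End(b)$ by 1. If $z\neq0,1$,
choose summands $a$ under $z$ and $a'$ under $1-z$. For large $n$, both $a\rho^n$
and $a'\rho^n$ contain $a'$, so $z\End(b\rho^n)(1-z)\ne0$. This is a
contradiction. Thus $A_{k,\infty}$ is a finite hyperfinite factor. Since
$\id\prec\rho^n$, it has projections of trace $d_\mu^{-2n}$ for all $n$, so it is
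of type II$_1$.

Let $k$ be even; for odd $k$, exchange $\be$ and $\bar\be$. Put
$e=d_\la^{-1}r_\la r_\la^*\in A_{k+2,0}$. The trace preserving expectation from
$A_{k+1,l}$ to $A_{k,l}$ is $d_\la^{-1}L_\be$ by Theorem \ref{trace}. For
$x\in A_{k+1,l}$ and $y\in A_{k+2,l}$, the conjugate equations give
\begin{gather*}
e\bar\be(x)e=\bar\be\be\bigl(d_\la^{-1}L_\be(x)\bigr)e,\qquad
\tr(\bar\be(x)e)=d_\la^{-2}\tr(x),\\
ye=\bar\be(y')e\quad\text{with}\quad y'=\bar r_\la^*\be(yr_\la)\in A_{k+1,l}.
\end{gather*}
Hence $x\mapsto d_\la\bar\be(x)e$ is a unitary from $L^2(A_{k+1,\infty})$ onto
$L^2(A_{k+2,\infty})e$. Under this unitary, $e$ acts as the Jones projection for
$A_{k,\infty}\subset A_{k+1,\infty}$. Since $A_{k+2,\infty}$ is a factor, it is
the weak closure of the ideal generated by $e$. By the last identity, it is
generated by $A_{k+1,\infty}$ and $e$. So it is the basic construction, and the
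index is $\tr(e)^{-1}=d_\la^2$.
\end{proof}

In the rest of this Section we treat $\alpha^+$. The results for $\alpha^-$
follow by reversing the braiding. For $\si\in\Sigma(\Delta)$, put
\begin{align*}
K_\si&=\Hom_\mu(\id,\alpha^+_\si)\\
&=\{\psi\in H_\si\mid\phi\psi=\e(\si,\nu)\psi\phi
\text{ for all }\nu\in\Delta_\mu,\ \phi\in H_\nu\}.
\end{align*}
Let $P_\mu$ be the von Neumann algebra generated by $N$ and all the $K_\si$. Let
$M_+$ be the one generated by $N$ and all the $\Hom(\id,\alpha^+_\si)$. For finite
index, $M_+$ is the local intermediate subfactor of \cite{BE2}. We have
$N\subset M_+\subset P_\mu\subset M$.

\begin{theorem}\label{flat}
Under Assumptions \ref{assum1} and \ref{assum2}, the following hold for all
$\la,\mu\in\Sigma(\Delta)$.
\begin{enumerate}
\item For $\si,\si'\in\Sigma(\Delta)$, we have
$\Hom_\mu(\alpha^+_\si,\alpha^+_{\si'})=\Hom(\iota\si,\iota\si')\cap P_\mu$. The
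functor $\mathcal{W}_\mu$ is full on $\A^+$ if and only if $\G$ is connected and
$P_\mu=M_+$.
\item The flat part of $W(\alpha^+_\la,\mu)$ is
\[
A_{0,\infty}'\cap A_{k,\infty}=\la^{(k)}(N)'\cap P_\mu.
\]
The connection induced from the same $\la,\mu$ for the subfactor $N\subset P_\mu$
is flat, and these algebras are its vertical string algebras.
\item The connection $W(\alpha^+_\la,\mu)$ is flat if and only if
$M_\la\subset P_\mu$, that is, if and only if
\begin{equation}\label{criterion}
\phi\psi=\e(\si,\nu)\psi\phi\qquad\text{for all }
\si\in\Delta_\la,\ \nu\in\Delta_\mu,\ \psi\in H_\si,\ \phi\in H_\nu.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
We write $\alpha$ for $\alpha^+$. Since $\alpha_\si(M_\mu)\subset M_\mu$, Lemma
\ref{alpha} gives $K_\si K_{\si'}\subset K_{\si\si'}$ and
$\Hom(\si,\si')K_\si\subset K_{\si'}$. For $\psi\in K_\si$ and $x\in M_\mu$, we
also have
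\[
\bar\psi x=\psi^*\alpha_\si\alpha_{\bar\si}(x)\bar r_\si
=\alpha_{\bar\si}(x)\bar\psi,
\]
so $\bar\psi\in K_{\bar\si}$. Thus the spaces $NK_\si$, $\si\in\Delta$, span a
weakly dense $*$-subalgebra of $P_\mu$.

We claim that $P_\mu\cap H_\si=K_\si$. It is enough to treat $\si\in\Delta$. Let
$\psi\in P_\mu\cap H_\si$ satisfy $E(K_\si\psi^*)=0$. Then $E(x\psi^*)=0$ for all
$x$ in the dense subalgebra, hence for all $x\in P_\mu$. Taking $x=\psi$ gives
$\psi=0$, which proves the claim.

The operators $r_\si$ and $\bar r_\si$ intertwine the induced endomorphisms. So
(\ref{Frob}) restricts to a bijection from $\Hom_\mu(\alpha_\si,\alpha_{\si'})$
onto $K_{\si'\bar\si}$. The map (\ref{Frob}) and its inverse are multiplications
by elements of $N$, so it also restricts to a bijection from
$\Hom(\iota\si,\iota\si')\cap P_\mu$ onto $P_\mu\cap H_{\si'\bar\si}$. The claim
now gives the first assertion in 1. The same argument with $M$ in place of
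$M_\mu$ gives $\Hom(\alpha_\si,\alpha_{\si'})=\Hom(\iota\si,\iota\si')\cap M_+$.
The second assertion then follows from Theorem \ref{equiv}.

The formula in 2 follows from 1 and Theorem \ref{tower}. The subfactor
$N\subset P_\mu$ satisfies Assumption \ref{assum2}, and its $\alpha$-induction is
the restriction of that for $N\subset M$. Its vertical string algebras are
$\la^{(k)}(N)'\cap P_\mu$. By 1, these commute with $\alpha_{\la^{(k)}}(M_\mu)$.
Its horizontal string algebras $\mu^{(l)}(N)'\cap P_\mu$ lie in $M_\mu$, so its
connection is flat.

By 2, $W(\alpha_\la,\mu)$ is flat if and only if
$\End(\iota\la^{(k)})\subset P_\mu$ for all $k$. By (\ref{Frob}) and
$\la^{(k)}\overline{\la^{(k)}}\cong(\la\bar\la)^k$, this means
$H_\si\subset P_\mu$ for all $\si\in\Delta_\la$. By the claim, it is equivalent
to $H_\si=K_\si$ for these $\si$, which is (\ref{criterion}).
\end{proof}

In particular, $W(\alpha^+_\mu,\mu)$ is flat if and only if $N\subset M_\mu$ is
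local. If $\Delta$ is finite and $\Delta_\mu=\Delta$, we recover the results of
\cite[Section 3]{K2}. We next express the criterion in terms of a $Q$-system.

\begin{corollary}
Suppose that $[M:N]<\infty$. Let $\gamma$ be the canonical endomorphism and
$v\in\Hom(\id,\gamma)$ the isometry with $M=Nv$. Let $f_\la,f_\mu\in\End(\theta)$
be the projections onto the sums of the summands of $\theta$ lying in
$\Delta_\la$ and $\Delta_\mu$. Then $W(\alpha^+_\la,\mu)$ is flat if and only if
\[
f_\mu\theta(f_\la)\,\e(\theta,\theta)\gamma(v)=f_\mu\theta(f_\la)\,\gamma(v).
\]
\end{corollary}

\begin{proof}
We have $H_\nu=\Hom(\theta,\nu)v$ and $v^2=\gamma(v)v$. For $\phi=Sv$ and
$\psi=Tv$, naturality gives
\[
\phi\psi=S\theta(T)\gamma(v)v,\qquad
\e(\si,\nu)\psi\phi=S\theta(T)\e(\theta,\theta)\gamma(v)v.
\]
Since $n\mapsto nv$ is injective on $N$, the condition (\ref{criterion}) is the
stated one.
\end{proof}

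\begin{corollary}
In the situation of Theorem \ref{tower}.2 with $\be=\alpha^+_\la$, the principal
graph of $A_{0,\infty}\subset A_{1,\infty}$ has polynomial growth. The squares of
the weights of its even vertices at distance at most $2n$ from the initial vertex
have sum at most $\binom{n+d_\la^4-1}{n}$.
\end{corollary}

\begin{proof}
Let $\iota'$ be the inclusion map of $N$ into $P_\mu$. By Theorem \ref{flat},
these vertices are the irreducible $a\prec\iota'(\bar\la\la)^n$, with weights
$d_a$. Additivity gives $\sum_{a\prec\iota'\si}d_a^2\le d_\si^2$ for
$\si\in\Delta$. Now apply Theorem \ref{growth} to $\bar\la\la$.
\end{proof}

\section{Nondegenerate braiding and modular invariants}

In this Section, $\Delta$ is finite and its braiding is nondegenerate. The
modular invariant is $Z_{\si\ka}=\dim\Hom(\alpha^+_\si,\alpha^-_\ka)$
\cite{BEK}. The centralizer of $\Delta_\mu$ is
\[
\Delta_\mu'=\{\ka\in\Delta\mid\e^+(\ka,\nu)=\e^-(\ka,\nu)
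\text{ for all }\nu\in\Delta_\mu\}.
\]
We use two known consequences of nondegeneracy. First, $\Delta_\mu'=\{\id\}$ if
and only if $\Delta_\mu=\Delta$, by the double centralizer theorem of M\"uger
\cite{Mu}. Second, the endomorphism of $\bigoplus_{\ka\in\Delta}\ka\bar\ka$ with
entries
\[
\mathbf{S}_{\nu\ka}=\nu(\bar r_\ka^*)\,\e^-(\ka,\nu)\,\ka(\e^+(\bar\ka,\nu))\,
\ka\bar\ka(\bar r_\nu)\in\Hom(\ka\bar\ka,\nu\bar\nu)
\]
is invertible. Graphically this entry is a $\ka$-cap clasped with a $\nu$-cup. Up
to nonzero scalar weights and the convention for crossings, it is the operator
$S$ of \cite[Section 3.1]{BK}, where its invertibility is proved.

\begin{theorem}\label{modular}
For $\be_1,\be_2\in\A$, the space of intertwiners from $W(\be_1,\mu)$ to
$W(\be_2,\mu)$ over the whole graph $\G$ is isomorphic to
\[
\bigoplus_{\ka\in\Delta'_\mu}\Hom(\be_1\alpha^+_\ka,\be_2\alpha^-_\ka).
\]
The summand for $\ka=\id$ corresponds to the constant families.
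\end{theorem}

\begin{proof}
Apply Lemma \ref{fields} and its proof to $b=\bigoplus_{a\in\Phi}a$. They
identify the intertwiners with the natural families $(t_c)_{c\in\M}$ satisfying
$t_{c\rho}=t_c$ for all $c$. Such a family is determined by the elements
$t_\nu:=t_{\iota\nu}\in\Hom(b_1\nu,b_2\nu)$, where $b_i=\be_i\iota$. By
(\ref{Frob}), every element of $\Hom(\iota\nu,\iota\nu')$ is the product of an
intertwiner in $N$ and a charged intertwiner. So we have to find the families
$(t_\nu)_{\nu\in\Sigma(\Delta)}$ which are natural for intertwiners in $N$ and
satisfy, for all $\nu$,
\begin{align}
t_{\si\nu}\be_1(\phi)&=\be_2(\phi)t_\nu
&&(\si\in\Delta,\ \phi\in H_\si),\label{c1}\\
t_{\nu\si}&=t_\nu&&(\si\in\Delta_\mu).\label{c2}
\end{align}

For $c_1,c_2\in\M$, $\ka\in\Delta$ and $s\in\Hom(c_1\ka,c_2\ka)$, put
\[
s^\nu=c_2(\e^-(\ka,\nu))\,s\,c_1(\e^+(\ka,\nu))^*,\qquad
S(s)_\nu=R_\ka(s^\nu)\in\Hom(c_1\nu,c_2\nu).
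\]
The family $S(s)$ is natural for intertwiners in $N$. By (\ref{rotate}), we have
\[
S(s)_\nu\,c_1(\bar r_\nu)=c_2(\mathbf{S}_{\nu\ka})\,s\,c_1(\bar r_\ka).
\]
Frobenius reciprocity and invertibility of $\mathbf{S}$ show that $S$ is a
bijection from $\bigoplus_{\ka\in\Delta}\Hom(c_1\ka,c_2\ka)$ onto the families
natural for intertwiners in $N$. We may therefore write $t=\sum_\ka S(s_\ka)$
with unique $s_\ka\in\Hom(b_1\ka,b_2\ka)$.

By (\ref{BFE}), we have $S(s)_{\si\nu}=S(s^\si)_\nu$. Hence (\ref{c1}) reads
\[
\sum_\ka S\bigl(s_\ka^\si\be_1(\phi)\bigr)=\sum_\ka S\bigl(\be_2(\phi)s_\ka\bigr),
\]
where $S$ is now taken for the pair $(b_1,b_2\si)$. By injectivity, this is
equivalent to
\[
s_\ka\be_1\bigl(\e^+(\ka,\si)^*\phi\bigr)
=\be_2\bigl(\e^-(\ka,\si)^*\phi\bigr)s_\ka
\]
for each $\ka$. So (\ref{c1}) holds if and only if
$s_\ka\in\Hom(\be_1\alpha^+_\ka,\be_2\alpha^-_\ka)$ for all $\ka$.

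It remains to examine (\ref{c2}). If $\ka\in\Delta'_\mu$ and $\si\in\Delta_\mu$,
Lemma \ref{unlink} gives $S(s_\ka)_{\nu\si}=S(s_\ka^\nu)_\si=S(s_\ka)_\nu$. So
(\ref{c2}) holds when $s_\ka=0$ for $\ka\notin\Delta'_\mu$. Conversely, put
$m_{\ka\si}=\e^+(\ka,\si)^*\e^-(\ka,\si)$ and
$z_{\ka\si}=\Tr_{\ka\si}(m_{\ka\si})/d_\ka$, so that
$R_\si(m_{\ka\si})=z_{\ka\si}$. By (\ref{cyclic}), we have
\[
R_\si\bigl(S(s_\ka)_{\nu\si}\bigr)
=R_\ka R_\si\bigl(b_2\nu(m_{\ka\si})\,s_\ka^\nu\bigr)=z_{\ka\si}S(s_\ka)_\nu.
\]
Applying $R_\si$ to (\ref{c2}) and using injectivity of $S$, we get
$(z_{\ka\si}-d_\si)s_\ka=0$. As $m_{\ka\si}$ is unitary and the trace is
faithful, $z_{\ka\si}=d_\si$ forces $m_{\ka\si}=1$. So $s_\ka\ne0$ implies
$\ka\in\Delta'_\mu$. Finally, $S(s)_\nu=s$ for $\ka=\id$.
\end{proof}

\begin{corollary}\label{Zcor}
\begin{enumerate}
\item The functor $\mathcal{W}_\mu$ is full on $\A^+$ if and only if
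$Z_{\si\ka}=0$ for all $\si\in\Delta$ and all $\ka\in\Delta'_\mu$ with
$\ka\neq\id$.
\item The functor $\mathcal{W}_\mu$ is full on $\A$ if and only if
$\Delta_\mu=\Delta$.
\item The graph $\G$ has $\sum_{\ka\in\Delta'_\mu}Z_{\ka\ka}$ connected
components. If it is connected, then the multiplicity of $\si\in\Delta$ in the
dual canonical endomorphism of $N\subset P_\mu$ is
\[
\dim K_\si=\sum_{\ka\in\Delta'_\mu}\sum_{\nu\in\Delta}
\dim\Hom(\nu,\bar\si\ka)\,Z_{\nu\ka}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For $\be_i=\alpha^+_{\la_i}$, the summand for $\ka$ in Theorem \ref{modular} is
isomorphic to $\Hom(\alpha^+_{\bar\la_2\la_1\ka},\alpha^-_\ka)$. Every
$\si\in\Delta$ occurs in $\bar\la_2\la_1\ka$ for suitable $\la_1,\la_2$, which
gives 1. Taking $\la_1=\id$ and $\la_2=\id$ or $\si$ gives 3. For 2, take
$\be_1=\alpha^+_{\bar\ka}$ and $\be_2=\alpha^-_{\bar\ka}$. The summand for $\ka$
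then contains $r_\ka r_\ka^*\neq0$. So $\mathcal{W}_\mu$ is full on $\A$ if and
only if $\Delta'_\mu=\{\id\}$.
\end{proof}

\section{Examples}

\begin{example}
Consider $SU(2)_k$ with $\Delta=\{0,1,\dots,k\}$ and $1\le\la,\mu\le k-1$. Both
$\Delta_\la$ and $\Delta_\mu$ consist of all the even labels. The irreducible
$Q$-systems come from vertices of the $A$-$D$-$E$ Dynkin diagrams \cite{KLPR}.
These graphs are bipartite, so $\theta$ contains only even labels. Thus
$M_\la=M_\mu=M$ and $P_\mu=M_+$. By Theorem \ref{flat}, flatness of any one of
these connections is equivalent to locality. For $E_7$, we have $k=16$ and
$\theta=0\oplus8\oplus16$, and $M_+$ corresponds to $0\oplus16$. For $\la=\mu=1$
this gives the principal graph $D_{10}$ found in \cite{EK1}.
\end{example}

\begin{example}
The equivalence for $\alpha^+$ can hold without the assumption of \cite{K1}. Let
$\Delta=\{\id,\tau,\tau',\tau\tau'\}$ be the product of the Fibonacci category and
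its copy with reversed braiding. Let $\theta=\id\oplus\tau\tau'$ be the
Longo-Rehren $Q$-system. Then $Z_{\si\ka}=1$ for $\si,\ka\in\{\id,\tau\tau'\}$,
and all other entries vanish. For $\mu=\tau$, we have $\Delta_\mu=\{\id,\tau\}$
and $\Delta'_\mu=\{\id,\tau'\}$. By Corollary \ref{Zcor}, $\mathcal{W}_\mu$ is
full on $\A^+$ and is not full on $\A$.
\end{example}

\begin{example}
Let $\Delta=\{\si_g\}$ be an outer action of $G=\Z^2$ on $N$, with the trivial
braiding. Let $M$ be the twisted crossed product generated by $N$ and unitaries
$u_g$ with $u_gu_h=q^{g_1h_2}u_{g+h}$, where $|q|=1$ and $q$ is not a root of
unity. Then $H_{\si_g}=\C u_g$ and $\Phi=\{\iota\}$, so all the graphs are finite
and connected. We have $M_+=N$. For $\mu=\bigoplus_{g\in T}\si_g$ with $T$ finite,
$P_\mu$ is generated by $N$ and the $u_g$ with $q^{g_1h_2-g_2h_1}=1$ for all $h$
in the subgroup generated by $T-T$.

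First let $\la=\mu=\id\oplus\si_{(1,0)}$. Then $P_\mu=M_\mu$ is generated by $N$
and $u_{(1,0)}$. The connection is flat although $N\subset M$ is not local. Its
flat part is larger than the one given by $M_+$, and $\mathcal{W}_\mu$ is not full
on $\A^+$ although $\G$ is connected. The same holds for $G=(\Z/n\Z)^2$, $n\geq2$,
and $q$ a primitive $n$th root of unity. So even for finite $\Delta$, one cannot
replace $P_\mu$ by $M_+$ in Theorem \ref{flat}.

Next let $G=\Z^2$ and $\la=\mu=\id\oplus\si_{(1,0)}\oplus\si_{(0,1)}$. Then
$\Delta_\mu=\Delta$ and $P_\mu=N$. We obtain a subfactor of index $9$ with higher
relative commutants $\End(\la^{(k)})$, whose principal graph is the infinite
hexagonal lattice. By Theorem \ref{flat}, a finite system $\Delta$ always gives
finite depth. So this connection on finite graphs is $\alpha$-induced from an
infinite braided system and from no finite one.
\end{example}

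\end{document}
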